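# Morphing Planar Graph Drawings One Vertex at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *move* in a straight-line planar drawing slides one vertex along a segment, while all other vertices stay in place and the drawing stays planar. We show that any two topologically equivalent drawings of an $n$-vertex planar graph are connected by $O(n^2)$ moves, whatever their coordinates, and that $\Omega(n^2)$ moves are sometimes necessary. For triangulations, the outer triangle can be held fixed. This gives an optimal quantitative form of the classical fact that finitely many moves suffice.

## 1 Introduction

The most elementary way to edit a graph drawing is to drag a single vertex. We ask how many such operations are needed to turn one straight-line planar drawing into another without ever creating a crossing. The two drawings must of course be topologically equivalent.

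Cairns [9] proved that equivalent drawings of a triangulation are joined by a continuous planar deformation, or *morph*. Bing and Starbird [7] and Thomassen [19] proved this for all planar graphs. By compactness, a morph can be cut into pieces so short that each can be performed one vertex at a time. The number of pieces, however, depends on the coordinates. Finite sequences of single-vertex moves were also studied by Ho [15], who used them to generate the piecewise linear homeomorphisms of a convex disk that fix its boundary.

When many vertices may travel simultaneously, the problem is well understood. Alamdari et al. [4] showed that $O(n)$ linear steps suffice and that this is optimal. See [11, 16] for simpler and faster algorithms. These steps rely on the vertices moving in unison, so they give no bound on the number of single-vertex moves.

Bounds for single-vertex moves are known in two other settings. Abellanas et al. [1] and Aloupis et al. [5] obtain polynomial bounds when edges may also be deleted and inserted. For simple polygons, Devadoss asked for a convexification by single-vertex moves that loses no visibilities. Ábrego et al. [2] obtained one by a compactness argument, and Aichholzer et al. [3] gave one with $O(n^2)$ moves. For general planar graphs, and even for triangulations, we know of no earlier bound that depends on $n$ alone.

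### 1.1 Main Result

**Theorem 1.** *Any two topologically equivalent straight-line planar drawings of an $n$-vertex graph are connected by $O(n^2)$ moves, with each vertex moving $O(n)$ times.*

The general case reduces to that of triangulations, where the proof has two parts.

The first part follows Cairns in contracting edges one after another. As in Alamdari et al. [4], a contracted vertex is kept in a small sector near its target. Contracted vertices therefore accumulate in tiny clusters, and a later contraction must transport a whole cluster. This is the main difficulty, since a vertex that leaves on its own may turn the faces inside the cluster over.

We show that a cluster can be rearranged so that its vertices can leave one by one. The rearrangement and the transfer together take $O(1)$ moves per vertex. The rearrangement treats a vertex differently according to whether its sector lies on one or both sides of the line of motion, a distinction that also appears in [4].

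The first part ends in a drawing governed by a Schnyder labeling. The second part passes from one labeling to another. Barrera-Cruz et al. [6] morph between Schnyder drawings by reversing $O(n^2)$ directed triangles. We instead reverse $O(n)$ longer cycles, each with $O(1)$ moves per vertex.

The bound in Theorem 1 cannot be improved.

**Theorem 2.** *There are two drawings of the $n$-vertex path that cannot be connected by fewer than $\frac13\lfloor (n-1)^2/4\rfloor$ moves.*

Section 2 gives definitions and Section 3 states the ingredients of the proof. Sections 4 and 5 derive Theorem 1 from these ingredients, which are proved in Sections 6 and 7. Section 8 proves Theorem 2.

## 2 Definitions and Preliminaries

A *drawing* is always straight-line and planar. Two drawings are *equivalent* if an orientation-preserving homeomorphism of the plane takes one to the other. A sequence of moves is *cheap* if the number of moves of each vertex is bounded by an absolute constant.

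**Triangulations.** A *triangulation* is a maximal plane graph. Its outer vertices $P_1,P_2,P_3$ are pinned, counterclockwise, at the corners of a triangle. The other vertices are *internal*. Faces of a triangulation are inner faces unless we say otherwise, and their vertices are listed counterclockwise.

Write $[p,q,r]=\det(q-p,r-p)$. It is standard that a placement of the internal vertices is a drawing exactly when $[u,v,w]>0$ for every face $(u,v,w)$. This determinant is affine in each vertex. Hence two drawings of a triangulation that differ at one vertex are connected by a move.

An internal vertex $v$ is *contractible* to a neighbor $u$ if every face containing $v$ but not $u$ stays positive when $v$ is put at $u$. *General position* means that no three vertices are collinear.

**Lemma 3** (Cairns [9]; see also [4])**.** *If a drawing of a triangulation is in general position and has an internal vertex, then some internal vertex of degree at most 5 is contractible to a neighbor.*

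We will also need to change real parameters one at a time.

**Lemma 4.** *Consider a system of inequalities $a_v<a_w+c$, each with $c\in\{0,\pi\}$. Any two solutions with values in $(0,2\pi)$ are connected through solutions by changing one variable at a time. Each variable changes at most eight times, and variables on which the solutions agree never change.*

*Proof.* Coordinatewise maxima and minima of solutions are solutions. By passing through the maximum, it suffices to go from $a$ to a solution $b\ge a$ in four passes.

In pass $j=0,1,2,3$, cut the real line into cells $[j\pi/2+m\pi,\ j\pi/2+(m+1)\pi)$ with $m\in\mathbb Z$. Let $g(z)$ be the midpoint of $z$ and the right end of its cell. The map $g$ is strictly increasing and commutes with adding $\pi$, so $\min(b,g(a))$ is a solution. Raise the variables to these values, starting with those nearest the right ends of their cells.

No variable leaves its cell. If $a_v$ and $a_w+c$ lie in different cells, their inequality therefore holds throughout. Otherwise $a_w$ is raised before $a_v$, and again it holds. After pass $j$, every variable still below its target is at least $(j+1)\pi/2$, so four passes suffice. ∎

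**Sketches.** A sketch describes a drawing with tiny clusters. Formally, a *sketch* of a triangulation consists of:

- a partition of the vertices into linearly ordered *clusters*, the earliest vertex of each being its *center*;
- a position $o_X$ for each cluster $X$;
- a unit vector $d_v$ for each non-center vertex $v$.

The outer vertices are the centers of three clusters located at their pinned positions. The other clusters are *internal*. The direction of $v$ *seen from* $X$ is $\delta_X(v)=d_v$ if $v\in X$, and $\delta_X(v)=o_Y-o_X$ if $v$ lies in another cluster $Y$.

A face is *coarse* if it meets three clusters. Otherwise it is *owned* by the cluster containing at least two of its vertices. Every face must satisfy its *condition*:

- A coarse face is positive when its vertices are put at the positions of their clusters.
- A face $(u,v,w)$ owned by $X$, with $u$ its earliest vertex in $X$, has $\det(\delta_X(v),\delta_X(w))>0$.

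A drawing is thus a sketch whose clusters are all singletons.

To *realize* a sketch, give the non-center vertices positive exponents $e_v$ that decrease along each cluster. Put the center of $X$ at $o_X$ and every other $v\in X$ at $o_X+t^{e_v}d_v$. The conditions say that every face determinant has a positive leading term as $t\to0$. So the realization is a drawing for all small $t>0$.

The *later neighbors* of $x\in X$ are its neighbors that do not precede it in $X$. They include all its neighbors outside $X$. The next lemma shows that a cluster is ordered like a reversed canonical ordering [14] of a cylinder [10].

**Lemma 5.** *In every sketch:*

*(a) A non-center vertex $x$ has an earlier neighbor and at least two later neighbors. The later neighbors are consecutive around $x$.*

*(b) Contracting the second vertex of a cluster into its center gives a sketch of a smaller triangulation.*

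*Proof.* Work in a realization with $t\to0$, and let $x\in X$. If $(x,w,w')$ is a face and $w,w'$ are later neighbors of $x$, its condition does not involve $d_x$. Hence $[o_X,w,w']>0$. If all neighbors of $x$ were later, the center would thus lie inside the polygon they form. This is impossible, since $x$ is the only vertex inside that polygon.

Edges from $x$ to earlier neighbors have limiting direction $-d_x$. An edge to a later neighbor $w$ has limiting direction $\delta_X(w)$. If $w$ directly follows an earlier neighbor counterclockwise, the condition of the face between them gives $\det(-d_x,\delta_X(w))>0$. So the angle spanned by a maximal run of later neighbors, measured between the flanking earlier neighbors, tends to a positive multiple of $2\pi$. Angles between consecutive earlier neighbors tend to 0. There is therefore exactly one run. Its last vertex satisfies the opposite determinant inequality, so it differs from the first. This proves (a).

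If $x$ is second in $X$, the center is its only earlier neighbor. By the first paragraph, $x$ is contractible to the center. The surviving faces keep their conditions, which proves (b). ∎

List the later neighbors of a non-center vertex $x$ counterclockwise. The first and last are its *supports* $l(x)$ and $r(x)$. The faces owned by $X$ are exactly the faces $(u,l(x),x)$ and $(u,x,r(x))$ in which $u$ precedes $x\in X$.

Repeated use of (b) contracts every cluster to a point. The result is a drawing $H$ of a triangulation, the *coarse triangulation*, whose vertices are the clusters and whose faces are the coarse faces.

Undoing a contraction replaces an edge between two clusters by one edge, or by two edges sharing a face. Hence, for an inner edge $XY$ of $H$, the edges between $X$ and $Y$ form a single *strip*. This is a sequence running from one coarse face to the other, in which consecutive edges share a face.

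We use three operations on sketches. Each is allowed whenever its result is a sketch.

- *Turning* $x$ changes $d_x$.
- *Releasing* a non-center vertex $x\in X$ that has no later neighbor in $X$ makes it a singleton at $o_X+\rho d_x$, with $\rho>0$.
- *Absorbing* an internal singleton $x$ into $X$ appends it to $X$, with $d_x$ pointing from $o_X$ to its old position.

Releasing or absorbing $x$ affects only the conditions of faces at $x$ that contain no other vertex of $X$. In particular, releasing is always allowed for small $\rho$. For absorption we get the following.

**Lemma 6.** *Let $B$ be a cluster and $A$ an ordered set of internal singletons other than $B$. Suppose that each face meeting $A$ but not $B$ satisfies its condition when its first vertex in $A$ is put at $o_B$. Then the vertices of $A$ can be absorbed into $B$ in order.*

Each operation changes the realization at one vertex only. A finite sequence of operations is therefore a sequence of moves once $t$ is small enough.

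An *anchor* of an internal cluster is a coarse face containing its center. The anchor of the cluster of $P_i$ is the outer face. A sketch is *anchored* if an anchor is chosen for every cluster. For an internal singleton, any incident coarse face will do.

**Schnyder labelings.** A *Schnyder labeling* labels the angles of each face $1,2,3$ counterclockwise. All angles at $P_i$ have label $i$. Around each internal vertex, the labels form three nonempty intervals $1,2,3$, counterclockwise. The edge separating the two intervals other than $i$ is directed away from that vertex and gets *color* $i$. We use these standard facts [12, 13, 18].

- **(S1)** Every inner edge gets one direction and one color, and both angles at its head have its color as their label. This is a bijection between Schnyder labelings and orientations of the inner edges with outdegree 3 at every internal vertex.
- **(S2)** From an internal vertex $v$, the edges of color $i$ lead along a simple path to $P_i$. The three paths share only $v$. Let $R_i(v)$ be the closed region bounded by the two paths of colors other than $i$ and the outer edge joining their ends. It contains every face in which $v$ has label $i$. If $u\ne v$ is an internal vertex in $R_i(v)$, then $R_i(u)\subsetneq R_i(v)$.
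- **(S3)** Reversing a simple directed cycle shifts all labels inside it by the same amount modulo 3, and leaves all other labels unchanged.
- **(S4)** Suppose that contracting an internal vertex $x$ into $P_i$ gives a triangulation. Any Schnyder labeling of that triangulation extends to the original one, with $x$ taking label $i$ in the faces it takes over from $P_i$.

A drawing *fits* a labeling if $[P_1,v_2,v_3]>0$ for every face, where $v_i$ is the vertex with label $i$. This is automatic for faces containing an outer vertex. By continuity, fitting is therefore preserved in (S4) if $x$ is inserted close enough to $P_i$.

## 3 Overview of the Construction

Our main building block simulates one contraction in the coarse triangulation, however large the clusters are. It is proved in Section 6.

**Theorem 7.** *Consider an anchored sketch with an internal cluster, whose coarse triangulation is in general position. A cheap sequence leads to an anchored sketch with one cluster fewer, whose coarse triangulation is again in general position.*

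The second building block is proved in Section 7.

**Theorem 8.** *If each of two drawings of an $n$-vertex triangulation fits some Schnyder labeling, then they are connected with $O(n)$ moves per vertex.*

In Section 5 we combine them into the following result.

**Theorem 9.** *Any two drawings of an $n$-vertex triangulation with the same pinned outer vertices are connected with $O(n)$ moves per internal vertex.*

## 4 Reducing to Triangulations

In this section we derive Theorem 1 from Theorem 9. We may add auxiliary vertices and edges, since deleting them from a sequence of moves leaves a valid sequence. Enclose the given drawings $\Gamma_0,\Gamma_1$ in a common pinned triangle, and regard it as another component of the graph.

**Part A: making the graph connected.** In each bounded face $F$ with holes, mark one angle on the outer boundary and one on each hole. Use the same angles in both drawings. In $\Gamma_j$, draw inside $F$ a tree $T_j(F)$ whose leaves attach at the marked angles. By following the dual of a triangulation of $F$, we get trees of total size $O(n)$.

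We build a third equivalent drawing $D$ that accommodates either family of trees. Each hole has a drawing with its marked vertex at the origin, everything else in the open positive quadrant, and the marked angle containing the other three quadrants. To see this, surround the hole by a triangle attached in the marked angle, and apply Fáry's theorem and an affine map.

Construct $D$ from the outside in. In a face $F$, choose a thin empty triangle at the marked outer angle, and a small axis-parallel square inside it. Place tiny copies of the holes in the square. As in the simultaneous embedding of two paths [8], let their vertical order be the leaf order of $T_0(F)$ and their horizontal order that of $T_1(F)$.

Leftward rays from the marked vertices miss all copies. So $T_0(F)$ can be drawn to the left of the square, attached along these rays, and joined to the outer marked angle with $O(1)$ bends. Likewise $T_1(F)$ can be drawn below the square.

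After subdividing tree edges, $\Gamma_j$ and $D$ extend to equivalent drawings of a connected graph with $O(n)$ vertices, for each $j=0,1$. It remains to handle a connected graph whose outer face is the pinned triangle.

**Part B: triangulating.** In each angle of an inner face, add three vertices at a common small distance from its apex, dividing the angle into four equal parts. Join them to the apex. Join the new vertices of each face into a cycle that follows its boundary walk. This creates a thin convex quadrilateral along each edge of the walk, which we split by a diagonal. Do this in the same way in both drawings.

In the resulting simple plane graph, the non-triangular faces are bounded by disjoint chordless cycles. Thus every face is bounded by a cycle, and any two faces meet in at most a vertex or an edge. Such a graph is 3-connected. By Tutte's theorem [20], it has a drawing $D'$ with strictly convex faces and the prescribed outer triangle.

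Triangulate either given drawing by diagonals. The same diagonals can be added to $D'$, so Theorem 9 connects that drawing to $D'$. Altogether, four applications of Theorem 9 prove Theorem 1. ∎

## 5 Morphing a Triangulation

In this section we prove Theorem 9. By Theorem 8, it suffices to bring an arbitrary drawing to one that fits a Schnyder labeling.

Perturb the drawing into general position, with one move per internal vertex, and regard it as an anchored sketch of singletons. Apply Theorem 7 until only the clusters of $P_1,P_2,P_3$ remain. This takes $n-3$ cheap sequences.

The coarse triangulation is now a single face, which fits its unique labeling. Release the internal vertices one at a time, always taking the last vertex of a cluster. Each release splits a new vertex off some $P_i$ in the coarse triangulation. By (S4), if the release distance is small enough, the new coarse triangulation again fits a labeling. At the end all clusters are singletons. ∎

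## 6 Merging Two Clusters

In this section we prove Theorem 7. We first develop tools for a single cluster. We then merge a cluster whose anchor points away from its target, and finally show how to change anchors.

### 6.1 Angles within a cluster

Let $X$ be an anchored cluster. Choose a *cut ray* from $o_X$ into the interior of its anchor. Let $\theta(v)\in(0,2\pi)$ be the counterclockwise angle from this ray to $\delta_X(v)$. List the neighbors of the center counterclockwise, starting and ending at the anchor.

Let $w,w'$ be consecutive later neighbors of some $x\in X$. If they lie in one cluster other than $X$, then $\theta(w)=\theta(w')$. Otherwise

$$0<\theta(w')-\theta(w)<\pi. \tag{1}$$

Indeed, contract $X$ up to and including $x$, using Lemma 5(b). Then $(x,w,w')$ becomes a face at the center other than the anchor, so its angle avoids the cut ray.

The conditions of the faces owned by $X$ therefore say that each non-center vertex $x$, with supports $l$ and $r$, satisfies

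$$\max\{\theta(l),\theta(r)-\pi\}<\theta(x)<\min\{\theta(r),\theta(l)+\pi\}. \tag{2}$$

We will often use the following observation. If one of two consecutive later neighbors is in $X$, then the earlier of the two has the other as a support.

**Lemma 10.** *Choose new angles for the non-center vertices of $X$ from last to first, each subject to (2). Then (1) continues to hold and a choice is always available. A cheap sequence of turns leads to the new angles.*

*Proof.* When we reach $x$, inequality (1) holds along its later neighbors, by the observation and because angles outside $X$ are unchanged. At least one step is strict, as it was originally. Hence $0<\theta(r)-\theta(l)<2\pi$, and the interval in (2) is nonempty. Lemma 4 provides the turns. ∎

**Lemma 11.** *There are linear orders $<_L$ and $<_R$ on $X$ with the following property. Let $w,w'$ be consecutive later neighbors of $x\in X$. Among the vertices of the face $(x,w,w')$ that lie in $X$, the vertex $w$ is first in $<_L$ if $w\in X$, and $w'$ is first in $<_R$ if $w'\in X$.*

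*Proof.* Put $g=\theta$ on the neighbors outside $X$. Process $X$ from last to first, including the center. Choose $g(x)$ below the value at the last vertex in its list of later neighbors, but above all smaller values assigned so far.

By induction and the observation, $g$ is nondecreasing along each list and strictly increasing wherever $\theta$ is. In particular $g(l(x))<g(x)<g(r(x))$ for non-center $x$. If $w\in X$, then $g(w)<g(w')$, and hence also $g(w)<g(x)$. So sorting by $g$ gives $<_L$. The order $<_R$ is symmetric. ∎

When a cluster travels, its neighbors see it in a changing direction. Let $W$ be a cluster and $I$ a closed arc of directions shorter than $\pi$. For a set $U$ of non-center vertices of $W$, let $T$ consist of $U$ and the outside neighbors of $W$ that are seen in a direction in $I$. We say that $W$ *tolerates* $I$ with *trapped set* $U$ if:

1. every later neighbor of a vertex of $U$ lies in $T$; and
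2. every face with two vertices in $W\setminus U$ and one in $T$ satisfies its condition whichever direction in $I$ is given to the vertex in $T$.

If the outside neighbors in $T$ all belong to one cluster, then $U$ is empty. Otherwise the two supports of the last vertex of $U$ would have the same angle.

**Lemma 12.** *If $I$ avoids a cut ray of $W$, then a cheap sequence of turns in $W$ makes $W$ tolerate $I$.*

*Proof.* Write $I=[\alpha,\beta]$ and choose angles as in Lemma 10. If both supports of $x$ are in $T$, put $x$ in $U$ and keep its angle, which lies in $I$. Otherwise choose $\theta(x)$ so that (2) holds whichever value in $I$ is given to a support in $T$.

We check by induction that this choice exists. Along the later neighbors of $x$, a step out of $T$ ends at an angle above $\beta$, and a step into $T$ starts below $\alpha$. For two vertices outside $W$, this follows from the definition of $T$. In the other cases, the earlier vertex has the other as a support and is not in $U$, so it follows from that vertex's choice.

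Consequently, if both supports lie in $T$, then so do all later neighbors. This is property 1. If only $l$ lies in $T$, then $\theta(r)>\beta$, and we may choose any angle in the nonempty interval

$$\bigl(\max\{\beta,\theta(r)-\pi\},\ \min\{\theta(r),\alpha+\pi\}\bigr).$$

The case of $r$ is symmetric. Finally, in a face as in property 2, the vertex in $T$ is a support of a vertex in $W\setminus U$, so that property holds by construction. ∎

### 6.2 Merging with an aligned anchor

Let $X$ be an internal cluster that is contractible to $B$ in $H$. Let $(X,Y,B)$ and $(X,B,Y')$ be the faces of $H$ at the edge $XB$.

For a neighbor $W\ne B$ of $X$, let $I_W$ be the arc of directions from $o_W$ to the segment $o_Xo_B$. If $W$ is $Y$ or $Y'$, this is the angle of a face, so $W$ sees exactly the neighbors $X$ and $B$ in it. For every other $W$, both faces at $WX$ stay positive as $X$ travels to $o_B$. Then $X$ is the only neighbor seen in $I_W$, and any trapped set of $W$ is empty.

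**Lemma 13.** *Suppose that the sketch is anchored and that:*

- *the ray from $o_X$ pointing away from $o_B$ is a cut ray of $X$;*
- *neither face at $XB$ is an anchor;*
- *every neighbor $W\ne B$ of $X$ tolerates $I_W$.*

*Let $U\subset Y$ and $U'\subset Y'$ be the trapped sets. Then a cheap sequence appends $X\cup U\cup U'$ to $B$ and changes nothing else.*

*Proof.* We release all these vertices at suitable positions, and then order them so that Lemma 6 applies. Choose coordinates with $o=o_X=(0,0)$ and $b=o_B=(-1,0)$. The cut ray is the positive horizontal axis, and $\theta(Y)<\theta(B)=\pi<\theta(Y')$.

Call a vertex *far* if its angle is at most $\theta(Y)$ or at least $\theta(Y')$, and *near* otherwise. The center of $X$ counts as near. We describe the upper half-plane; the lower one is its mirror image.

**Step 1: releasing $X$.** For vertices outside $X$, let $p(v)$ be the position of their cluster. For the center of $X$, let it be $o$. We choose angles and positions $p(x)$ for the other vertices of $X$ from last to first.

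On the upper half-plane use the projective coordinates

$$s=-\xi/\eta,\qquad a=(\xi+1)/\eta$$

for the point $(\xi,\eta)$. They map it onto the half-plane $s+a>0$ and preserve orientation. They send $o$ to infinity in the positive $a$-direction and $b$ to infinity in the positive $s$-direction. The coordinate $s$ increases with $\theta$.

We maintain the following for consecutive later neighbors $w,w'$ that are upper and far, unless they lie in one cluster other than $X$:

$$s(w)<s(w')\quad\text{and}\quad a(w)>a(w'). \tag{3}$$

These inequalities mean $[o,p(w),p(w')]>0$ and $[b,p(w),p(w')]>0$. For two vertices outside $X$, they hold because $X$ is contractible to $B$.

Let $x$ have supports $l$ and $r$. Up to reflection there are three cases.

- *Case 1: $\theta(r)\le\theta(Y)$.* Let $q$ be the point with $s(q)=s(r)$ and $a(q)=a(l)$. Obtain $p(x)$ by decreasing both coordinates of $q$ by a small $\varepsilon>0$. Then $x$ is far, and (3) holds for the pairs $l,x$ and $x,r$.
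- *Case 2: $\theta(Y)<\theta(r)\le\pi$.* Choose $\theta(x)$ strictly between $\max\{\theta(l),\theta(Y)\}$ and $\theta(r)$.
- *Case 3: $\theta(l)<\pi<\theta(r)$.* Put $\theta(x)=\pi$.

All these angles satisfy (2). In Cases 2 and 3, $x$ is near, and we take $p(x)$ very close to $o$ compared with all previous choices. Then $x$ can be released at $p(x)$, and

$$[p(x),p(w),b]>0\quad\text{for every later neighbor $w$ with }\theta(w)<\pi. \tag{4}$$

Inequality (4) also holds for the center.

We check that $x$ can be released at $p(x)$ in Case 1 too. By (3), its later neighbors form a descending chain in the $(s,a)$-plane. The corner $q$ lies strictly on the positive side of each edge of that chain, and so does $p(x)$ for small $\varepsilon$.

It remains to consider faces owned by a neighboring cluster $W$ on the chain. Both coordinates of $q$ are at least those of $o_W$, and $q\ne o_W$. So $W$ sees $q$ in a direction in $I_W$. For $W\ne Y$, tolerance gives the required strict inequalities. If $W=Y$, then $s(q)=s(o_Y)$, so $Y$ sees $q$ in the same direction as $o$. In both cases the conditions persist for small $\varepsilon$.

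Turn $X$ to the chosen angles by Lemma 10, and release its non-center vertices from last to first.

Note that no consecutive later neighbors have $\theta(w)<\pi<\theta(w')$. For two vertices outside $X$, this is because $B$ is a neighbor at angle $\pi$. Otherwise it follows from Case 3.

**Step 2: releasing $U$ and $U'$.** Vertices of $U$ are adjacent only to $Y$, $X$ and $B$. By (2), applied to $Y$, their directions lie strictly inside $I_Y$, which runs counterclockwise from $B$ to $X$. In Step 1 we can ensure that $Y$ sees its neighbors from $X$ in directions as close to that of $o$ as we like.

Release $U$ from last to first, at successively smaller distances from $o_Y$, and update $p$. For small enough distances, the determinant inequalities of Step 1 persist. Moreover, every face $(y,w,w')$ formerly owned by $Y$, with $y$ earliest and $w'\in U\cup X$, satisfies

$$[p(y),b,p(w')]>0. \tag{5}$$

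Treat $U'$ symmetrically.

**Step 3: choosing leaders.** Put $A=X\cup U\cup U'$, and consider a face that meets $A$ but not $B$. If it is still owned by a cluster, tolerance lets us put its vertex from $A$ at $b$.

Every other such face gets a *leader*: a vertex in $A$ that can be put at $b$ with the face staying positive. The anchor of $X$ is led by the center of $X$, since $X$ was contractible to $B$. Up to reflection, the remaining faces are of the following kinds, where $x$ and $y$ denote the earliest vertex of the face in $X$ and in $Y$, respectively.

| Face | Leader | Reason |
|---|---|---|
| $(x,w,w')$ with $\theta(w)<\theta(w')\le\theta(Y)$ | $x$ | (3) |
| $(x,w,w')$ with $\theta(Y)<\theta(w')\le\pi$ | $w'$ | (4) |
| $(y,w,w')$, formerly owned by $Y$ | $w$ | (5) |

In the second row, $x$ is near because all later neighbors of a far vertex are far.

In the third row, at most one vertex lies in $Y\setminus U$. Property 1 of tolerance shows that such a vertex must be $y$, and that $w,w'\in U\cup X$. These two are not both in $X$, and angles around $Y$ increase from $U$ to $X$. Hence $w\in U$.

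It remains to order $A$ so that each leader comes first among the vertices of its face in $A$.

**Step 4: ordering $X$ and $U$ separately.** Sort the center and the near vertices of $X$ with $\theta\le\pi$ by $<_R$. Sort the center and the near vertices with $\theta\ge\pi$ by $<_L$.

The vertices common to both lists lie on the segment $ob$. Each has a later neighbor at angle $\pi$ that is neither first nor last among its later neighbors. That neighbor is farther from $o$, and by planarity of the current coarse triangulation it is the next vertex along the segment. If it belongs to $X$, it comes earlier in both $<_L$ and $<_R$, by Lemma 11. The two lists therefore agree on their common vertices and can be merged.

Append the far vertices of $X$ in their original order. By Lemma 11, the leaders in the first two rows now precede the other vertices of their faces in $X$.

Order $U$ by the order $<_L$ of $Y$. Then the leaders in the third row precede the other vertices of their faces in $U$.

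**Step 5: interleaving.** The faces still to be considered meet both $X$ and $U$, and lie along the strip between $X$ and $Y$. Walk along this strip, starting at the coarse face $(X,Y,B)$. On crossing an edge $xy$ with $x\in X$ and $y\in Y$, we enter one of two kinds of faces, until the strip ends:

- a face $(y,x,x')$ with $x'\in X$, where the next edge is $x'y$ and we *drop* $x$;
- a face $(y,x,y')$ with $y'\in Y$, where the next edge is $xy'$ and we *drop* $y$.

The table shows that, in each face meeting both $X$ and $U$, the leader is exactly the dropped vertex.

A face $(y,x,y')$ with $y\notin U$ and $y'\in U$ would contradict $w\in U$ in the third row. So the edges with an endpoint in $U$ form an initial part of the strip. By Step 4, along this part the endpoints in $X$ appear in the order of the list for $X$, and those in $U$ in the order of the list for $U$.

Merge the two lists while walking along this part. Whenever a vertex is dropped, output the remaining elements of its list up to and including that vertex. At the end, output the rest of both lists. Each dropped vertex then precedes the other vertices of its face in $A$.

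Interleave $U'$ with the resulting list in the same way. No face meets both $U$ and $U'$, so Lemma 6 now absorbs $A$ into $B$. Each vertex has been turned, released and absorbed $O(1)$ times. ∎

### 6.3 Changing the anchor

Two faces of $H$ at an internal cluster $X$ are *opposite* if some line through $o_X$ passes through the interiors of both their angles at $o_X$.

**Lemma 14.** *In an anchored sketch, a cheap sequence changes the anchor of an internal cluster $X$ to any opposite face. It keeps the partition into clusters, shifts $o_X$ arbitrarily little, and leaves all other clusters unchanged.*

*Proof.* Let $f$ be the anchor, $f'$ the opposite face, and $z$ the vertex of $f'$ in $X$. We may assume that $z$ is not the center.

Take the cut ray on a line through both angles. The other two vertices of $f'$ are later neighbors of $z$, with angles on either side of $\pi$. So $\theta(l(z))<\pi<\theta(r(z))$, and Lemma 10 lets us arrange that $\theta(z)=\pi$.

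Release the vertices after $z$, from last to first, and then $z$ itself, at successively smaller distances from $o_X$. The remaining cluster $X'$ is still anchored at $f$, and the cut ray points away from $z$.

For small enough distances, $X'$ is contractible to $\{z\}$. Its neighbors also tolerate the required arcs with empty trapped sets. This is vacuous for singletons, and for the other clusters the arcs are arbitrarily close to the direction in which they saw $X$. The faces at the edge from $X'$ to $z$ were not coarse before, so they are not old anchors. The new singletons can be anchored elsewhere.

By Lemma 13 we can append $X'$ to $\{z\}$. Then absorb the other released vertices in their original order. The hypothesis of Lemma 6 holds for the point $o_X$, and hence for the position of $z$, which was chosen last and as close to $o_X$ as we like. The cluster now has center $z$, so $f'$ is an anchor. ∎

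*Proof of Theorem 7.* By Lemma 3, some internal cluster $X$ of degree at most 5 in $H$ is contractible to a neighbor $B$.

At any internal cluster, the graph of opposite faces is connected. Indeed, as a line through the cluster makes a half-turn it meets every incident face, and by general position the two faces it meets change one at a time.

So at most four applications of Lemma 14 anchor $X$ at the face entered by the ray pointing away from $o_B$. At most two applications each move the anchors of $B$, $Y$ and $Y'$ off the two faces at $XB$. (Clusters of outer vertices need no change.) We keep all shifts small enough to preserve the orientation of every triple of clusters.

For each neighbor $W\ne B$ of $X$, the arc $I_W$ does not cover the angle of its anchor, so it avoids some cut ray. Apply Lemma 12 to each such $W$, and then Lemma 13.

The two faces at $XB$ are the only coarse faces that are lost, so the remaining clusters keep their anchors. Their positions are still in general position. ∎

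## 7 Changing the Schnyder Labeling

In this section we prove Theorem 8. We start with the case of equal labelings.

**Lemma 15.** *Two drawings that fit the same labeling are connected by a cheap sequence.*

*Proof.* Order the internal vertices by decreasing number of faces in $R_1(v)$. By (S2), the vertex with label 1 comes first in every face not containing $P_1$. In either drawing, Lemma 6 therefore absorbs all internal vertices into $P_1$ in this order. The two resulting sketches differ only in their directions, and Lemma 10 connects them. ∎

### 7.1 Decomposing into triangular cycles

Let $C$ be a simple directed cycle of a Schnyder labeling. Call a vertex of $C$ a *corner*, *straight* or *reflex* if it has respectively 0, 1 or 2 outgoing edges inside $C$. By Euler's formula there are $|C|-3$ such edges in total, so there are three more corners than reflex vertices. Call $C$ *triangular* if it has no reflex vertex.

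**Lemma 16.** *Any Schnyder labeling can be turned into any other by reversing at most $3n$ triangular cycles.*

*Proof.* The edges on which the two orientations differ have equal indegree and outdegree at each vertex. So they split into simple directed cycles of total length at most $3n$. It suffices to show that a cycle $C$ with $m$ reflex vertices can be reversed by at most $m+1$ triangular reversals.

We use induction on $m$, the case $m=0$ being trivial. From a reflex vertex $u$, take an inward edge and follow its color until the path $Q$ first returns to $C$, at a vertex $v\ne u$. Reverse the cycle formed by $Q$ and the part of $C$ from $v$ to $u$. Then reverse the cycle formed by the rest of $C$ and the reversed $Q$. The net effect is to reverse $C$.

The inner vertices of $Q$ have one outgoing edge on each side of $Q$, so they are straight in both cycles. The vertex $u$ is reflex in neither. The vertex $v$ is reflex in at most one, and only if it was reflex in $C$. The two cycles thus have at most $m-1$ reflex vertices together, and induction completes the proof. ∎

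### 7.2 Reversing a triangular cycle

**Lemma 17.** *If the labeling $S'$ arises from $S$ by reversing a triangular cycle $C$, then some drawing that fits $S$ is connected by a cheap sequence to some drawing that fits $S'$.*

*Proof.* We show by induction on the number of vertices that 24 moves per vertex suffice. Let $R$ be the closed disk bounded by $C$.

The color of $C$ stays the same at straight vertices and changes at corners. So its three sides have three different colors. Let $x_i$ be the corner at which the side of color $i$ ends. All angles of $R$ at $x_i$ have label $i$.

Let $\sigma_i$ be the side starting at $x_i$. If it ends at $x_j$, the angles of $R$ along it have labels $i$ and $j$ only, and its inward edges have the third color.

Put $Q_i=R_i(x_i)$. Its boundary contains $\sigma_i$. At every vertex of $R$ not on $\sigma_i$, the outgoing edge of color $i$ stays in $R$. Following these edges leads to $\sigma_i$, so (S2) gives $R\subseteq Q_i$.

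**Case 1: some internal vertex lies outside some $Q_i$.** Choose such a vertex $x$ with $R_i(x)$ maximal. If another internal vertex $v$ had label $i$ in a face at $x$, then $R_i(x)\subsetneq R_i(v)$. Maximality would give $v\in Q_i$, and then $x\in Q_i$. So $x$ has label $i$ in every incident face that does not contain $P_i$.

It follows that $x$ is adjacent to $P_i$, with faces $(P_i,l,x)$ and $(P_i,x,r)$, and that its outgoing edges lead to $P_i$, $l$ and $r$. Every other neighbor sends its edge of color $i$ to $x$, and so is not adjacent to $P_i$. Contracting $x$ into $P_i$ therefore gives a triangulation.

At each of $l$ and $r$, the contraction deletes one of two adjacent angles with equal labels. Since $x\notin R$, the labelings $S$ and $S'$ agree on all faces at $x$. So both induce Schnyder labelings of the smaller triangulation, which still differ by reversing $C$. Take the sequence given by induction.

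Reinsert $x$ at distance $\rho$ from $P_i$, in the direction obtained by turning the edge $P_ir$ clockwise by an angle $\varepsilon$. Choose $\varepsilon$ smaller than the angle between $P_il$ and $P_ir$ in every drawing of the sequence. Then choose $\rho$ small.

Whenever $r$ moves, move $x$ once as well. Do so just before $r$ if $r$ turns clockwise about $P_i$, and just after it otherwise. Then $x$ always lies in the angle between $l$ and $r$. Its other faces are positive because $\rho$ is small. Thus $x$ moves no more often than $r$, and the first and last drawings fit $S$ and $S'$.

**Case 2: every internal vertex lies in $Q_1\cap Q_2\cap Q_3$.** By (S2), every face outside $Q_i$ then has $P_i$ as its vertex with label $i$. So the faces just outside $\sigma_i$ form a fan from $P_i$. If $\sigma_i$ ends at $x_j$, the interior of the triangle $x_jP_iP_j$ lies outside $Q_i$, so this triangle is a face. The triangulation thus consists of $R$, three fans and three more faces.

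Pin the corner $x_j$ that is adjacent to $P_i$ and $P_j$ at the point $q_j$ halfway between the midpoint of $P_iP_j$ and the centroid of the outer triangle. The triangle $q_1q_2q_3$ is counterclockwise.

We draw $R$ in this triangle with exponential barycentric coordinates, in the manner of [17]. For each $i$, give a value $h_i(v)\in(0,2\pi)$ to every vertex of $R$ not on the side opposite $x_i$. Every vertex with label $i$ in a face of $R$ gets such a value. Call $h$ *admissible* if, in each face of $R$ and for each $i$, the vertex with label $i$ has the strictly largest value of $h_i$. By (S2), admissible values exist in any prescribed intervals.

For a large number $N$, put $\lambda_i(v)=N^{h_i(v)}$ where $h_i(v)$ is defined, and $\lambda_i(v)=0$ otherwise. Place $v$ at

$$\frac{\sum_i\lambda_i(v)\,q_i}{\sum_i\lambda_i(v)}.$$

For a face $(v_1,v_2,v_3)$ of $R$, the diagonal term dominates $\det(\lambda_i(v_j))$, so the face is positive. Each side of $C$ lies on its side of $q_1q_2q_3$, and positivity of the adjacent faces of $R$ forces its vertices to be in the correct order. So the faces outside $R$ are positive too.

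Thus every admissible $h$ gives a drawing. By Lemma 4, applied to $h_1,h_2,h_3$ in turn, any two admissible choices are connected with at most 24 moves per vertex. We take $N$ large enough for the whole sequence.

Now choose $h_1$ with values in $(0,1)$, and $h_2,h_3$ with values in $(4,5)$. Let $(\mu_1,\mu_2,\mu_3)$ be the barycentric coordinates of $P_1$ with respect to $q_1q_2q_3$. Since $q_1$ is an endpoint of the side facing $P_1$, we have $\mu_1=5/3$. Up to a positive factor, $[P_1,v_2,v_3]$ equals

$$\mu_1\bigl(\lambda_2(v_2)\lambda_3(v_3)-\lambda_3(v_2)\lambda_2(v_3)\bigr)+O(N^6).$$

The product $\lambda_2(v_2)\lambda_3(v_3)$ exceeds $N^8$ and dominates all other terms. So this drawing fits $S$.

By (S3), the labeling $S'$ defines the same family of drawings, with the indices shifted cyclically. The same argument therefore gives a member of the family that fits $S'$. ∎

*Proof of Theorem 8.* Connect the two labelings by Lemma 16. Realize each reversal by Lemma 17, and join the pieces to each other and to the given drawings by Lemma 15. This gives $O(n)$ cheap sequences. ∎

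## 8 A Quadratic Lower Bound

In this section we prove Theorem 2. We use the spiral and the rotation argument of Alamdari et al. [4], summed over all edges.

In the first drawing, the path $v_1,\dots,v_n$ lies in order on a line. In the second, $v_j$ is at $2^j(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$. This is a planar spiral that turns left by $2\pi/3$ at every inner vertex.

During a sequence of moves, follow the angle $\varphi_j$ of the edge $v_jv_{j+1}$ continuously, starting from 0. Consecutive edges never overlap, so $|\varphi_{j+1}-\varphi_j|<\pi$ at all times. At the end we therefore have $\varphi_{j+1}-\varphi_j=2\pi/3$ exactly, and hence

$$\sum_{j=1}^{n-1}|\varphi_j|\ \ge\ \frac{2\pi}{3}\left\lfloor\frac{(n-1)^2}{4}\right\rfloor .$$

A move changes at most two of the angles, each by less than $\pi$. Dividing by $2\pi$ proves the theorem. ∎

By the reduction in Section 4, the quadratic bound is also optimal for triangulations with a pinned outer triangle.

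## 9 Conclusion

We have shown that $\Theta(n^2)$ single-vertex moves are necessary and sufficient, in the worst case, to connect two equivalent straight-line planar drawings.

Our intermediate drawings use many widely separated scales, and we have not bounded the precision they require. It would be interesting to know whether polynomially many moves suffice for drawings that stay on a grid of polynomial size. We also leave open whether the quadratic bound holds for a triangulated convex or star-shaped polygon whose whole boundary is fixed, the setting of [7, 15]. Lemma 3 does not apply there.
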